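# A short proof of the hard edge asymptotics for disk counting statistics of random normal matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ameur, Charlier, Cronvall and Lenells obtained a four-term expansion, with error $O(n^{-3/5})$, for the joint moment generating function of disk counts at the hard edge of the Mittag-Leffler ensemble. We give a short, elementary proof, which also improves the error to $O(n^{-1}\ln n)$. A two-term estimate for the logarithmic derivative of the incomplete gamma function yields one formula valid for all $n$ factors of the generating function, and the midpoint rule finishes the proof. An appendix proves the companion semi-hard edge theorem, with error $O(n^{-1})$.

## 1. The theorem

Fix $b>0$, $\alpha>-1$ and $0<\rho<b^{-1/(2b)}$, and put
$$\sigma=\rho^{2b},\qquad x_0=b\sigma\in(0,1).$$
Let $z_1,\dots,z_n$ be random points in the disk $|z|\le\rho$ with joint density proportional to
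$$\prod_{j<k}|z_j-z_k|^2\prod_{j}|z_j|^{2\alpha}e^{-n|z_j|^{2b}}.$$
Let $\mathrm N(r)=\#\{j:|z_j|<r\}$. For $r_1<\dots<r_m\le\rho$ and $u\in\mathbb C^m$, set
$$\mathcal E_n=\mathbb E\Big[\prod_{\ell=1}^m e^{u_\ell \mathrm N(r_\ell)}\Big],\qquad U=\sum_{\ell=1}^m u_\ell,\qquad \omega_\ell=e^{u_\ell+\dots+u_m}-e^{u_{\ell+1}+\dots+u_m},$$
where an empty sum is $0$. Given $t_1>\dots>t_m\ge0$, define
$$T_k(x)=\sum_{\ell=1}^m\omega_\ell t_\ell^k e^{-t_\ell(x-x_0)/b},\qquad \tau_k=e^{-U}T_k(x_0),$$
$$f(x)=-\Big(\frac{x_0}{x-x_0}+\frac\alpha b\Big)\frac{T_1(x)}{1+T_0(x)}-\frac{x}{2b}\,\frac{T_2(x)}{1+T_0(x)},$$
$$\mathcal I=\int_{\mathbb R}\Big\{\frac{v e^{-v^2}}{\sqrt\pi\,\operatorname{erfc}v}-\mathbf 1_{v>0}\Big(v^2+\frac12\Big)\Big\}\,dv .$$
Logarithms are principal, and $\mathcal S=\{u\in\mathbb C^m:\sum_\ell|\operatorname{Im}u_\ell|<\pi/2\}$.

**Theorem 1.** *Fix $t_1>\dots>t_m\ge0$ and let $r_\ell=\rho(1-t_\ell/n)^{1/(2b)}$. As $n\to\infty$, uniformly for $u$ in compact subsets of $\mathcal S$,*
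$$\mathcal E_n=\exp\Big(C_1n+C_2\ln n+C_3+\frac{C_4}{\sqrt n}+O\Big(\frac{\ln n}{n}\Big)\Big),$$
*where*
$$\begin{aligned}
C_1&=x_0U+\int_{x_0}^1\ln(1+T_0(x))\,dx,\qquad\qquad C_2=-\frac{x_0\tau_1}{2},\\
C_3&=\frac{\ln(1+T_0(1))-U}{2}+\int_{x_0}^1\Big(f(x)+\frac{x_0\tau_1}{x-x_0}\Big)dx+x_0\tau_1\ln\frac{b\sqrt\sigma}{\sqrt{2\pi}\,(1-x_0)},\\
C_4&=\sqrt2\,\mathcal I\,b\sqrt\sigma\,\big(\sigma\tau_2-\tau_1-\sigma\tau_1^2\big).
\end{aligned}$$
*Every fixed $u$-derivative of the error term is also $O(n^{-1}\ln n)$.*

The set $\mathcal S$ contains the closed polydisk of any radius $\delta<\pi/(2m)$ about any real point. So Theorem 1 contains the main theorem of [1] (Theorem 1.3 there). The cumulant expansions and central limit theorem of [1, Corollary 1.5] follow from it as they do there.

### Previous work

The expansion and its constants are due to Ameur, Charlier, Cronvall and Lenells [1], with error $O(n^{-3/5})$. They write $\ln\mathcal E_n$ as a sum of $n$ terms and split it into six ranges, using three cutoff parameters. They then apply Temme's uniform expansion of the incomplete gamma function. One range needs a six-term expansion and the adjacent range a five-term expansion. Finally they check that all cutoff-dependent terms cancel. Their sequel [2] treats an annular wall by the same method and with the same error.

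Noda [3] treats general smooth radial potentials, a class that includes $b=1$ but not $b\ne1$. He reaches the constant term with error $O(n^{-1/12}(\ln n)^3)$, and for the present geometry he also uses six ranges. Berezin [4] proves a functional central limit theorem by an elementary comparison with exponential random variables, but does not obtain the expansion. I know of no proof of the full theorem that avoids the method of [1].

### What is new

The proof below never splits the sum into ranges, has no cutoff parameters, and quotes no asymptotics of the incomplete gamma function $\gamma$. It also gives a smaller error and an explicit domain of uniformity. It rests on two observations.

1. Each ratio of incomplete gamma functions that occurs is the exponential of an integral of $\partial_w\ln\gamma(a,w)$ over an interval of bounded length. Two terms of this derivative therefore suffice, and they can be found uniformly for all $a>0$ (Lemma 2).
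2. Up to a summable error, each summand is a sum of functions of a macroscopic variable and functions of a microscopic variable (formula (11)). Each of these can be summed over the whole index set at once.

The product formula (1) is classical, going back to Kostlan [5] and Forrester [6], and is also the starting point of [1]. Lemma 2 is an analogue of the corrected Gaussian approximations to Erlang's loss function [7, 8]. We need it with a uniform, decaying remainder, and we prove it in full. The leading term of (9) corresponds to the exponential approximation in [4].

## 2. The product formula

Let $\gamma(a,w)=\int_0^w x^{a-1}e^{-x}dx$, $\nu=n\sigma$ and $a_j=(j+\alpha)/b$. Expand the squared Vandermonde determinant as a double sum over permutations. Angular integration removes the off-diagonal terms, so for bounded $g$,
$$\mathbb E\prod_{j=1}^n g(|z_j|)=\prod_{j=1}^n\frac{\int_0^\rho g(r)\,r^{2j+2\alpha-1}e^{-nr^{2b}}dr}{\int_0^\rho r^{2j+2\alpha-1}e^{-nr^{2b}}dr}.$$
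Take $g(r)=\exp\sum_\ell u_\ell\mathbf 1_{r<r_\ell}=1+\sum_\ell\omega_\ell\mathbf 1_{r<r_\ell}$ and substitute $x=nr^{2b}$. This gives
$$\mathcal E_n=\exp\sum_{j=1}^nL_j,\qquad L_j=\ln\Big(1+\sum_\ell\omega_\ell\, p_{j\ell}\Big),\qquad p_{j\ell}=\frac{\gamma(a_j,nr_\ell^{2b})}{\gamma(a_j,\nu)}.\tag{1}$$

To justify the logarithms, let $0=p_0\le p_1\le\dots\le p_m\le p_{m+1}=1$. Then
$$1+\sum_{\ell=1}^m\omega_\ell p_\ell=\sum_{\ell=1}^{m+1}(p_\ell-p_{\ell-1})\,e^{u_\ell+\dots+u_m}.$$
For $u$ in a compact subset of $\mathcal S$, this is a convex combination of numbers whose real parts are bounded below by a positive constant. Hence $\ln(1+\sum\omega_\ell p_\ell)$ is holomorphic in $u$, and its $p$-derivatives of each order are bounded on a fixed neighbourhood of this simplex. All estimates below are uniform for such $u$.

## 3. The logarithmic derivative of $\gamma$

### The Gaussian hazard rate

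Write $\langle y\rangle=1+|y|$, $\chi=\mathbf 1_{y>0}$ and $y^+=\max(y,0)$. Define
$$R_k(y)=\int_0^\infty s^ke^{-ys-s^2/2}ds,\qquad H=\frac1{R_0}=\frac{e^{-y^2/2}}{\int_y^\infty e^{-s^2/2}ds},\qquad H_1=-\frac{H^2R_3}{6}.$$
From $R_0'=yR_0-1$ we get $R_3=-R_0'''=y^2+2-(y^3+3y)R_0$, and hence
$$H'=H^2-yH,\qquad 6H_1=yH-(y^2+2)H'.\tag{2}$$
Put
$$K=H-y^+,\qquad J=yK-\chi,$$
and let $K'$ mean $H'-\chi$, also at $y=0$.

As $y\to-\infty$, (2) shows that $H$, $H_1$ and their derivatives are at most polynomial multiples of $H=O(e^{-y^2/2})$. As $y\to+\infty$, expanding $e^{-s^2/2}$ in $R_k$ gives $H=y+y^{-1}+O(y^{-3})$ and $H_1=O(y^{-2})$. These expansions may be differentiated, because $R_k'=-R_{k+1}$. Thus
$$K=O(\langle y\rangle^{-1});\qquad K',\ K^2,\ J,\ H_1\ \text{ and their derivatives on }\mathbb R\setminus\{0\}\text{ are }O(\langle y\rangle^{-2}).\tag{3}$$

We need a few integrals. Since $H=-\frac{d}{dy}\ln\int_y^\infty e^{-s^2/2}ds$,
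$$\int_{-\infty}^YK=\ln\big(\sqrt{2\pi}\,H(Y)\big)=\ln\big(\sqrt{2\pi}\,Y\big)+O(Y^{-2})\qquad(Y\to+\infty).\tag{4}$$
The substitution $y=\sqrt2\,v$ gives $\int_{\mathbb R}J=2\sqrt2\,\mathcal I$. For $y\neq0$, the identities (2) can be rewritten as
$$K^2+2\chi J=J+K',\qquad 6H_1=3J-(yJ+2K)'.$$
The functions $K$ and $yJ$ are continuous and vanish at $\pm\infty$. Therefore
$$\int_{\mathbb R}K'=0,\qquad \int_{\mathbb R}(K^2+2\chi J)=2\sqrt2\,\mathcal I,\qquad \int_{\mathbb R}H_1=\sqrt2\,\mathcal I.\tag{5}$$

### The estimate

**Lemma 2.** *Let $h(a,w)=w\,\partial_w\ln\gamma(a,w)=w^ae^{-w}/\gamma(a,w)$. For all $a>0$ and $w\ge1$, with $y=(a-w)/\sqrt w$,*
$$h(a,w)=\sqrt w\,H(y)+H_1(y)+O\big(w^{-1/2}\langle y\rangle^{-1}\big).$$
*The implied constant is absolute.*

*Proof.* Let $\varepsilon=w^{-1/2}$. Substituting $x=we^{-\varepsilon s}$ in $\gamma(a,w)$ gives
$$R:=\frac{\sqrt w}{h(a,w)}=\int_0^\infty e^{-ys-V(s)}ds,\qquad V(s)=\frac{e^{-\varepsilon s}-1+\varepsilon s}{\varepsilon^2}.$$
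We must show that
$$1/R-H-\varepsilon H_1=O(\varepsilon^2\langle y\rangle^{-1}).\tag{6}$$

By Taylor's formula, $W=s^2/2-V$ satisfies $W\ge0$ and $0\le\varepsilon s^3/6-W\le\varepsilon^2s^4/24$. In particular $R\ge R_0$. If $y<-1/(6\varepsilon)$, then each of $1/R\le H$, $H$ and $H_1$ is $O(\langle y\rangle^{-3})=O(\varepsilon^2\langle y\rangle^{-1})$, and (6) holds. So assume $y\ge-1/(6\varepsilon)$.

Since $|1-e^{-W}(1+W)|\le W^2/2$, we have $|1-e^{-W}(1+\varepsilon s^3/6)|\le\varepsilon^2(s^4+s^6)$. Multiply by $e^{-ys-V}$ and integrate:
$$\Big|R-R_0-\frac{\varepsilon R_3}6\Big|\le\varepsilon^2D,\qquad D:=\int_0^\infty(s^4+s^6)e^{-ys-V(s)}ds .$$
Both $R$ and $R_0+\varepsilon R_3/6$ are at least $R_0=1/H$. Taking reciprocals therefore gives
$$|1/R-H-\varepsilon H_1|\le\varepsilon^2\big(H^2D+H_1^2/H\big).$$
The term $H_1^2/H$ is $O(\langle y\rangle^{-1})$ by the asymptotics above. It remains to bound $H^2D$.

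For $y\ge1$, the inequality $V\ge0$ gives $D=O(y^{-5})$, so $H^2D=O(y^{-3})$.

For $-1/(6\varepsilon)\le y\le1$, use $e^{-x}\ge(2-x)/(2+x)$ for $x\geq 0$. It gives
$$V(s)\ge\frac{s^2}{2+\varepsilon s}\ge\frac13\min\Big(s^2,\frac s\varepsilon\Big),\qquad\text{so}\qquad e^{-ys-V(s)}\le e^{|y|s-s^2/3}+e^{-s/6}.$$
Hence $D=O(\langle y\rangle^6e^{3y^2/4})$, while $H^2=O(e^{-y^2})$. This proves (6). ∎

## 4. Proof of Theorem 1

To the index $j\in\{1,\dots,n\}$ attach the two variables
$$y=y_j=\frac{a_j-\nu}{\sqrt\nu},\qquad \xi=\xi_j=\frac{a_j-\nu}{n}=\kappa y,\qquad\text{where }\kappa=\sqrt{\sigma/n}.$$
Then $\xi=O(1)$ and $y=O(\sqrt n)$. Unless shown otherwise, $H,H_1,K,J,\chi$ and their derivatives are evaluated at $y$. Write
$$A\simeq B\quad\text{if}\quad A-B=O\big(n^{-3/2}\langle y\rangle^{-1}\big)\ \text{ uniformly in }j.$$
Every $O(n^{-2})$ term is $\simeq0$. The $y_j$ have spacing $1/(b\sqrt\nu)$, so the total of such errors is controlled by
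$$\sum_{j=1}^n n^{-3/2}\langle y_j\rangle^{-1}=O(n^{-1}\ln n).\tag{7}$$

### Step 1. The ratios $p_{j\ell}$

For $w=\nu+O(1)$ put $y_w=(a_j-w)/\sqrt w$. Then $\partial_wy_w=-w^{-1/2}-y_w/(2w)=O(n^{-1/2})$, and
$$\begin{aligned}\partial_w\big[\sqrt w\,H(y_w)+H_1(y_w)\big]&=-H'(y_w)+\frac{H(y_w)-y_wH'(y_w)}{2\sqrt w}+H_1'(y_w)\,\partial_wy_w\\&=-H'(y)+O\big(n^{-1/2}\langle y\rangle^{-1}\big).\end{aligned}$$
Here we used that $H''$, $H-yH'=K-yK'$ and $H_1'$ are $O(\langle y\rangle^{-1})$, by (3). Lemma 2 now gives, uniformly for $0\le s\le t_1$,
$$\frac{h(a_j,\nu-\sigma s)}{n}\simeq\xi^++\zeta+\frac{\sigma sH'}{n},\qquad \zeta:=\kappa K+\frac{H_1}{n}=O\big(n^{-1/2}\langle y\rangle^{-1}\big).\tag{8}$$
Note that $\zeta/n\simeq0$, $\zeta^2\simeq\sigma K^2/n$ and $\zeta^3\simeq0$. Since $nr_\ell^{2b}=\nu-\sigma t_\ell$, integrating $\partial_w\ln\gamma=h/w$ gives
$$\ln p_{j\ell}=-\int_0^{t_\ell}\frac{h(a_j,\nu-\sigma s)}{n-s}\,ds\simeq-t_\ell(\xi^++\zeta)-\frac{t_\ell^2}{2n}\big(\xi^++\sigma H'\big).\tag{9}$$

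### Step 2. Separating the two variables

With $x=x_0+b\xi$, so that $T_k(x)=\sum_\ell\omega_\ell t_\ell^ke^{-t_\ell\xi}$, define
$$\Lambda(\xi)=\ln(1+T_0(x)),\qquad\Theta(\xi)=\frac{T_2(x)}{1+T_0(x)},\qquad\Psi(\xi)=\frac{\Lambda'(\xi)-\Lambda'(0)}{\xi}.$$
By Section 2, these functions are smooth with bounded derivatives on $[-c,\infty)$ for some $c>0$. We have $\Lambda'=-T_1/(1+T_0)$ and
$$\Lambda(0)=U,\qquad\Lambda'(0)=-\tau_1,\qquad\Psi(0)=\Lambda''(0)=\tau_2-\tau_1^2,\qquad\Theta(0)=\tau_2.$$

Insert (9) into (1), use $\xi^++\sigma H'=(\xi+\sigma)\chi+\sigma K'$, and apply Taylor's formula:
$$\begin{aligned}L_j&\simeq\Lambda(\xi^++\zeta)-\frac{(\xi+\sigma)\chi+\sigma K'}{2n}\,\Theta(\xi^+)\\&\simeq\Lambda(\xi^+)+\kappa K\Lambda'(\xi^+)+\frac1n\Big[H_1\Lambda'(\xi^+)+\frac\sigma2K^2\Lambda''(\xi^+)-\frac{(\xi+\sigma)\chi+\sigma K'}{2}\,\Theta(\xi^+)\Big].\end{aligned}\tag{10}$$
Since $\kappa K\xi^+=\frac\sigma n\chi\,yK=\frac\sigma n(\chi+\chi J)$, the second term is exactly
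$$\kappa K\Lambda'(\xi^+)=-\tau_1\kappa K+\frac\sigma n(\chi+\chi J)\,\Psi(\xi^+).$$

If $g(y)=O(\langle y\rangle^{-2})$ and $\varphi$ is Lipschitz, then
$$\tfrac1n\,g(y)\varphi(\xi^+)\simeq\tfrac1n\,g(y)\varphi(0),$$
because $\xi=\kappa y$. By (3), this applies to the terms with the factors $H_1$, $K^2$, $K'$ and $\chi J$. We obtain, for every $j=1,\dots,n$,
$$\boxed{\,L_j\simeq\Lambda(\xi_j^+)+\frac{F(\xi_j)}{n}-\tau_1\kappa K(y_j)+\frac{M(y_j)}{n}\,}\tag{11}$$
where $F(\xi)=0$ for $\xi\le0$, and
$$F(\xi)=\sigma\Psi(\xi)-\frac{\xi+\sigma}{2}\,\Theta(\xi)\quad(\xi>0),$$
$$M=-\tau_1H_1+\frac\sigma2(\tau_2-\tau_1^2)(K^2+2\chi J)-\frac\sigma2\tau_2K'.$$

### Step 3. Summation

Suppose an interval is divided into cells of length $d$ with midpoints $s_j$. The midpoint rule says that $|\sum_jg(s_j)-d^{-1}\int g|$ is at most the total variation of $g$. If $g$ is continuous and piecewise $C^1$, it is also at most $d$ times the total variation of $g'$.

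The $\xi_j$ are the midpoints of cells of length $1/(bn)$ filling $[-\sigma+\beta,\ \xi_*+\beta]$, where
$$\xi_*=\frac{1-x_0}{b},\qquad\beta=\frac{\alpha+1/2}{bn}.$$
The $y_j=\xi_j/\kappa$ are the midpoints of the rescaled cells, which have length $1/(b\sqrt\nu)$. Use the second bound for $\Lambda(\xi^+)$ and $K$, and the first for $F$ and $M$. All the variations are $O(1)$, by smoothness and (3). With (4) and (5), we get
$$\begin{aligned}
\sum_j\Lambda(\xi_j^+)&=C_1n+\big(\alpha+\tfrac12\big)\big(\Lambda(\xi_*)-U\big)+O(n^{-1}),\\
\frac1n\sum_jF(\xi_j)&=b\int_0^{\xi_*}F+O(n^{-1}),\\
-\tau_1\kappa\sum_jK(y_j)&=-x_0\tau_1\ln\frac{\sqrt{2\pi}\,\xi_*}{\kappa}+O(n^{-1})=C_2\ln n+x_0\tau_1\ln\frac{b\sqrt\sigma}{\sqrt{2\pi}\,(1-x_0)}+O(n^{-1}),\\
\frac1n\sum_jM(y_j)&=\frac{b\sqrt\sigma}{\sqrt n}\int_{\mathbb R}M+O(n^{-1})=\frac{C_4}{\sqrt n}+O(n^{-1}).
\end{aligned}$$
In the last two lines we extended the integrals over tails on which $|y|\ge c\sqrt n$. The left tail of $\int K$ is exponentially small, and the tails of $\int M$ are $O(n^{-1/2})$.

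Finally, for $x=x_0+b\xi>x_0$, the definitions give $f(x)+\frac{x_0\tau_1}{x-x_0}=F(\xi)+\frac\alpha b\Lambda'(\xi)$. Hence
$$\int_{x_0}^1\Big(f(x)+\frac{x_0\tau_1}{x-x_0}\Big)dx=b\int_0^{\xi_*}F+\alpha\big(\Lambda(\xi_*)-U\big).$$
As $\Lambda(\xi_*)=\ln(1+T_0(1))$, the constant terms of the four sums add up to $C_3$. Together with (1), (7) and (11), this proves the expansion.

The error $\sum_jL_j-C_1n-C_2\ln n-C_3-C_4/\sqrt n$ is holomorphic on $\mathcal S$. Cauchy's estimates therefore give the statement about derivatives. ∎

## Appendix. The semi-hard edge

The proof of Theorem 1 is complete. Here we show that the companion result [1, Theorem 1.7] can also be obtained directly from (1), without Temme's expansion. The error improves from $O((\ln n)^4/n)$ to $O(1/n)$. The scaling variable and the polynomials below are those of [1].

Fix $\mathfrak s_1>\dots>\mathfrak s_m>0$, and put
$$\begin{aligned}P_1&=2s^2+ys+5y^2-1,\\ P_2&=8s^5+16ys^4+(50y^2-22)s^3+(62y^3-18y)s^2+(70y^4-33y^2+3)s+50y^5-73y^3-3y,\end{aligned}$$
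$$E_\varepsilon(y,s)=\operatorname{erfc}(y+s)+\frac{e^{-(y+s)^2}}{\sqrt\pi}\Big(-\frac{\sqrt2\,\varepsilon}{3}P_1+\frac{\varepsilon^2}{18}P_2\Big).$$
Define $\phi_0,\phi_1,\phi_2$ by the Taylor expansion
$$\ln\Big(1+\sum_\ell\omega_\ell\frac{E_\varepsilon(y,\mathfrak s_\ell)}{E_\varepsilon(y,0)}\Big)=\phi_0(y)+\varepsilon\phi_1(y)+\varepsilon^2\phi_2(y)+\cdots,$$
and let $\tilde\phi_0=\phi_0-U\mathbf 1_{y<0}$. The first three Taylor coefficients of the argument of the logarithm are the functions $g_0,g_1,g_2$ of [1, Theorem 1.7]. So $\phi_i$ is the function called $h_i$ there.

**Theorem 3.** *Let $r_\ell=\rho(1-\sqrt2\,\mathfrak s_\ell/\sqrt\nu)^{1/(2b)}$, where $\nu=n\sigma$. Uniformly on compact subsets of $\mathcal S$, the logarithm $\sum_jL_j$ of $\mathcal E_n$ equals*
$$\begin{aligned}\big(x_0n-\alpha-\tfrac12\big)U&+b\sqrt{2\nu}\int_{\mathbb R}\tilde\phi_0\,dy+b\int_{\mathbb R}\big(4y\tilde\phi_0+\sqrt2\,\phi_1\big)dy\\&+\frac b{\sqrt\nu}\int_{\mathbb R}\big(6\sqrt2\,y^2\tilde\phi_0+4y\phi_1+\sqrt2\,\phi_2\big)dy+O(n^{-1}).\end{aligned}$$
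*The same error bound holds for every fixed $u$-derivative.*

*Proof.* Let $\varepsilon=\nu^{-1/2}$, $\theta=\sqrt2\,\varepsilon$ and $Y=(\ln n)^2$. In this proof $y=y(a)$ is defined by $a=\nu/(1-\theta y)$. The substitution $x=\nu(1-\theta s)$ gives
$$p_\ell(a):=\frac{\gamma(a,nr_\ell^{2b})}{\gamma(a,\nu)}=\frac{I(\mathfrak s_\ell)}{I(0)},\qquad I(t)=\int_t^{1/\theta}(1-\theta s)^{a-1}e^{2s/\theta}ds .$$

*Expansion for $|y|\le Y$.* For $s>6Y$ and large $n$, the bound $-\ln(1-\theta s)\ge\theta s+\theta^2s^2/2$ shows that the integrand is at most $e^{-s^2/2}$. This range contributes $O(e^{-Y^2})$, as it does for the Gaussian approximation below. For $s\le6Y$, Taylor's formula shows that the integrand equals
$$e^{-2ys-s^2}\Big(1-\theta q_1+\theta^2\big(\tfrac12q_1^2-q_2\big)+O\big(\theta^3(\langle y\rangle+s)^9\big)\Big),\tag{12}$$
where
$$q_1=\tfrac23s^3+ys^2+(2y^2-1)s,\qquad q_2=\tfrac12s^4+\tfrac23ys^3+(y^2-\tfrac12)s^2+2y^3s.$$

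Let $\mu_y$ be the probability measure on $[0,\infty)$ proportional to $e^{-2ys-s^2}ds$. Let $A=[\mathfrak s_\ell,\infty)$ if $y\ge0$, and $A=[0,\mathfrak s_\ell]$ if $y<0$. For each $k$ and some $c>0$,
$$\int(\langle y\rangle+s)^kd\mu_y=O(\langle y\rangle^k),\qquad\int_A(\langle y\rangle+s)^kd\mu_y=O(e^{-c|y|}).$$
Apply (12) to $p_\ell$ when $y\ge0$ and to $1-p_\ell$ when $y<0$. After decreasing $c$, this expands $p_\ell-\mathbf 1_{y<0}$ through order $\varepsilon^2$ with remainder $O(\varepsilon^3e^{-c|y|})$. Each coefficient is a sum of products of $\mu_y$-integrals of polynomials, with one integral in each product taken over $A$. Differentiation in $y$ preserves this form. So the coefficients and their derivatives are $O(e^{-c|y|})$.

*Identifying the coefficients.* Let $\mathcal D=2(y+s)-\partial_s$. Then
$$-\partial_sE_\varepsilon=\frac2{\sqrt\pi}e^{-(y+s)^2}\Big(1-\frac\theta6\mathcal DP_1+\frac{\theta^2}{72}\mathcal DP_2\Big),$$
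and comparing powers of $s$ gives
$$\mathcal DP_1=6q_1+10y^3-3y,\qquad\mathcal DP_2=(\mathcal DP_1)^2-72q_2-156y^4+18y^2-3.$$
Thus, through order $\theta^2$, $-\partial_sE_\varepsilon$ equals (12) times a factor independent of $s$. That factor cancels in $I(\mathfrak s_\ell)/I(0)$. With $\phi=\phi_0+\varepsilon\phi_1+\varepsilon^2\phi_2$, we conclude that
$$L_j=\phi(y(a_j))+O\big(\varepsilon^3e^{-c|y(a_j)|}\big)\qquad\text{if }|y(a_j)|\le Y.$$
These errors sum to $O(\varepsilon^2)$. Moreover $\tilde\phi_0,\phi_1,\phi_2$ and their derivatives decay exponentially as $|y|\to\infty$.

*The other indices.* With $w=nr_\ell^{2b}$, the integral $\int_0^w(x/w)^{a-1}e^{-x}dx$ decreases in $a$, and the same integral over $[w,\nu]$ increases. So $p_\ell(a)$ is decreasing. Its values at $y=\pm Y$ then show that $L_j=U\mathbf 1_{y(a_j)<0}+O(e^{-cY})$ whenever $|y(a_j)|>Y$.

*Summation.* Apply the midpoint Euler–Maclaurin formula to $\psi(x)=\phi\big(y(\frac{x+\alpha}b)\big)$ on the indices with $|y(a_j)|\le Y$. The boundary terms involve $\psi'$ and are $O(e^{-cY})$. The remainder is $O(\int|\psi'''|)=O(\varepsilon^2)$. We have $y=0$ at $x=x_0n-\alpha$, and $dx=\sqrt2\,b\,\varepsilon^{-1}(1-\theta y)^{-2}dy$. Adding the other indices gives
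$$\sum_jL_j=\big(x_0n-\alpha-\tfrac12\big)U+\frac{\sqrt2\,b}{\varepsilon}\int_{-Y}^Y\frac{\tilde\phi_0+\varepsilon\phi_1+\varepsilon^2\phi_2}{(1-\theta y)^2}\,dy+O(\varepsilon^2).$$
Insert $(1-\theta y)^{-2}=1+2\sqrt2\,\varepsilon y+6\varepsilon^2y^2+O(\varepsilon^3|y|^3)$ and extend the integrals to $\mathbb R$. This is the stated expansion, and Cauchy's estimates give the bound on derivatives. ∎
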